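\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Cat}{\mathfrak{C}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\qdim}{\operatorname{qdim}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcounter{letter}
\newenvironment{alist}{\begin{list}{(\alph{letter})}{\usecounter{letter}}}{\end{list}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\title{A TQFT which does not come from the Weyl alcove}
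\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tilting modules of quantum $E_8$ at a root of unity of order $29$, one less than the Coxeter number, are shown to yield a modular category with $44$ simple objects which is not Witt equivalent to any category built from Weyl alcoves. Here one may use all simple Lie algebras and all roots of unity, products, closed subsets, Galois conjugation and condensation of arbitrary \'etale algebras, and one may add all unitary braided fusion categories to the supply. The Galois conjugates of this category generate a subgroup of rank $14$ in the corresponding quotient of the Witt group. Thus the expectation that Chern-Simons theories generate the Witt group is false without the hypothesis of unitarity. Along the way it is shown that in types $B$ and $C$, in every rank, the root lattice categories at odd roots of unity admit no nontrivial condensation.
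\end{abstract}
\maketitle

\section*{Introduction}

A quantum group at a root of unity gives a ribbon category whose simple objects are the weights in the Weyl alcove. These categories are the main source of modular categories, and hence of three-dimensional TQFTs. Others can be made from them by passing to a closed subset of the alcove and taking the quotient of Brugui\`eres and M\"uger. Sawin \cite{Sawin} classified the closed subsets in order to list the three-manifold invariants which arise this way, and asked whether his exceptional examples are really new. There are further constructions: products, condensation of an arbitrary \'etale algebra, gauging, cosets and Drinfeld centers. The underlying question, which goes back to Moore and Seiberg \cite{MS}, is whether all of these together produce every TQFT.

The Witt group of Davydov, M\"uger, Nikshych and Ostrik \cite{DMNO} makes the question precise. Its elements are nondegenerate braided fusion categories modulo Drinfeld centers. Condensation and gauging preserve the Witt class, and products and cosets add and subtract classes. So one asks whether the Witt group is generated by the classes which come from Weyl alcoves. For pseudo-unitary categories this is Question 6.4 of \cite{DMNO}; see \cite{Atlas} for a recent discussion. The familiar exotic examples, such as the center of the Haagerup category \cite{HRW}, do not bear on it, because they are Witt trivial. Gannon \cite{Gannon}, who allows arbitrary Galois conjugates, records a single candidate for a counterexample: a modular datum of rank $11$ from \cite{NRW}, not known there to come from a category. Ostrik and Utiralova \cite{OU} have found a new Witt class among nonsemisimple categories. To our knowledge no modular fusion category has been shown to lie outside the subgroup in question.

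The present article gives one. It is the semisimple quotient $\X$ of the tilting modules of $E_8$ at a root of unity of order $29$. This corresponds to level $-1$, so the Weyl alcove is empty, but $44$ tilting modules survive and form a modular category. Theorem \ref{th:main} says that $\X$ is not Witt equivalent to anything constructed from Weyl alcoves, at any roots of unity, and from unitary categories. No Galois conjugate of $\X$ is unitary, and we do not settle the unitary form of the question.

The difficulty in proving such a statement is that an unknown \'etale algebra in some alcove of large rank might have $\X$ as a factor of its condensation. The failure of unitarity rules this out for most alcoves. It leaves types $B$, $C$, $F_4$ and $G_2$ at orders prime to the ratio of squared root lengths, and there we show that no nontrivial algebra exists at the orders which matter. For $B$ and $C$ this is Theorem \ref{th:BC}, which holds in every rank. Galois symmetry forces an algebra to contain a symmetric power of the vector representation, and the associated variety of a vertex algebra shows that it cannot.

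Several ingredients are due to others. Tilting modules below the Coxeter number were semisimplified in type $A$ in \cite{BEEO}. The points which label the simple objects of $\X$ also label the modules of a subregular $W$-algebra, whose rationality and $S$-matrix are due to Arakawa and van Ekeren \cite{AvE}. We expect its category to be a Galois conjugate of $\X$, but we neither prove nor use this. The combination of Galois symmetry with the simplicity of free modules is Gannon's \cite{Gannon}, building on Ocneanu. Associated varieties of finite extensions of affine vertex algebras were studied in \cite{AvEM}.

Section 1 collects the facts we use about quantum groups and condensation. Section 2 states the main theorem and finds the simple objects of $\X$, and Section 3 treats its closed subsets, algebras and dimensions. Section 4 deals with the nonunitary alcoves, and Section 5 completes the proof.

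\section{Weyl Alcoves and Condensation}

Let $\g$ be a simple Lie algebra with weight lattice $P$, root lattice $Q$ and Weyl group $\W$. The simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in \cite{Humphreys}. Short roots have squared length $2$ and long roots $2r$, where $r\in\{1,2,3\}$. Write $\theta$ for the highest root, $\beta$ for the highest short root, $\rho$ for half the sum of the positive roots, and
\[
c(\lambda)=(\lambda,\lambda+2\rho)/2 .
\]

Let $q$ be a root of unity, together with whatever fractional power is needed to define the braiding. Put $\zeta=q^2$ and let $\ell$ be the order of $\zeta$. The tilting modules of Lusztig's quantum group $U_q(\g)$, modulo negligible morphisms, form a semisimple ribbon category $\Cat(\g,q)$. Its simple objects are the indecomposable tilting modules of nonzero quantum dimension \cite{AP,Sawin2}. The \emph{Weyl alcove} consists of the dominant weights with $(\lambda+\rho,\theta)<\ell$ if $r\mid\ell$, and with $(\lambda+\rho,\beta)<\ell$ otherwise. When it is nonempty, the simple objects are the Weyl modules with these highest weights, and we call $\Cat(\g,q)$ a \emph{Weyl alcove category}.

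In a ribbon fusion category each simple object $\mu$ gives a character $s_\mu(\lambda)=S_{\lambda\mu}/S_{0\mu}$ of the fusion ring. The category is modular exactly when these characters are distinct. In that case they are all the characters, so the Galois group permutes the simple objects. If $\mu$ is a simple Weyl module and $M$ has weights in $Q$, then
\begin{equation}\label{eq:hopf}
s_\mu(M)=\sum_{\gamma}\dim M_\gamma\;\zeta^{(\gamma,\mu+\rho)} .
\end{equation}
For $\mu\in Q$ the twist on $\mu$ is $\zeta^{c(\mu)}$.

All fusion categories are over $\C$, and ``subcategory'' means fusion subcategory, that is, closed subset. The centralizer of $\E$ is $\E'$, and $\Cat^\rev$ is $\Cat$ with the reverse braiding. A category is \emph{pseudo-unitary} if its global and Frobenius-Perron dimensions agree; in the ribbon case this says that $\qdim(\lambda)^2=\FP(\lambda)^2$ for all simple $\lambda$. By an \emph{\'etale algebra} we always mean a connected one: a commutative separable algebra $A$ containing the unit once. The category $\Cat^0_A$ of its local modules is a \emph{condensation} of $\Cat$. The Brugui\`eres-M\"uger quotient is a special case. If the unit is its only \'etale algebra, $\Cat$ is \emph{completely anisotropic}. We use the following results.

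\begin{itemize}
\item[(F1)] If $\E\subset\Cat$ is nondegenerate then $\Cat=\E\boxtimes\E'$. If $\Cat$ is nondegenerate then $\FP\E\cdot\FP\E'=\FP\Cat$ for every $\E$ \cite{Muger,EGNO}.
\item[(F2)] If $\Cat$ is nondegenerate then so is $\Cat_A^0$, with $\FP\Cat^0_A=\FP\Cat/(\FP A)^2$, and $\Cat^0_A$ is pseudo-unitary if $\Cat$ is. A condensation of a condensation is a condensation. Each Witt class contains a unique completely anisotropic category, and this is a condensation of every member of the class \cite[Sections 3 and 5]{DMNO}.
\item[(F3)] Let $\Cat$ and $\D$ be nondegenerate. Every condensation of $\Cat\boxtimes\D$ is obtained by first condensing the two factors separately, and then condensing an algebra $\bigoplus_e e\boxtimes\phi(e)^*$. Here $e$ runs over the simple objects of a subcategory $\E$ of the first factor, and $\phi$ is a braided embedding of $\E^\rev$ in the second \cite[Theorem 3.6]{DNO}.
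\end{itemize}

The product of an \'etale algebra followed by projection to the unit is a nondegenerate pairing. The twist is an algebra automorphism of $A$, so it preserves this pairing, and its square is therefore $1$. In particular it is trivial when all twists in the category have odd order. The next lemma is a variant of the method of \cite{Gannon}.

\begin{lem}\label{lm:galois}
Let $A$ be an \'etale algebra with trivial twist in a modular category. Call a simple object \emph{local} if it is a summand of a local $A$-module.
\begin{alist}
\item The set of local objects is stable under the Galois group. It contains the summands of $A$, and the object $\mu$ with $s_\mu=\FP$.
\item The Frobenius-Perron dimension of a simple summand of $A$ is totally positive.
\item If $\mu$ is local and the unit is the only simple summand common to $\mu\otimes\mu^*$ and $A$, then $\mu$ centralizes $A$.
\end{alist}
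\end{lem}

\begin{proof}
Put $Z_{\lambda\mu}=\sum_M[M:\lambda][M:\mu]$, summed over the simple local modules. Then $Z_{0\lambda}=[A:\lambda]$, and $Z$ commutes with $S$ \cite{KO}. A Galois automorphism acts on the normalized $S$-matrix by $\sigma(S_{\lambda\mu})=\epsilon(\lambda)S_{\sigma\lambda,\mu}$ for certain signs $\epsilon(\lambda)$ \cite{CG}. Since $Z$ is rational,
\[
Z_{\sigma\lambda,\sigma\mu}=\epsilon(\lambda)\epsilon(\mu)Z_{\lambda\mu}.
\]
Taking $\lambda=\mu$ gives the Galois stability. If $s_\mu=\FP$ then $(SZ)_{0\mu}=(ZS)_{0\mu}=\FP(A)S_{0\mu}\ne0$, so column $\mu$ of $Z$ is nonzero and $\mu$ is local. If $\lambda\subset A$, then $Z\geq0$ forces $\epsilon(\lambda)=\epsilon(0)$, and so $\sigma(\FP\lambda)=\FP(\sigma\lambda)/\FP(\sigma0)>0$.

In (c) the free module $\mu\otimes A$ is simple and maps nontrivially to a local module. It is therefore local, which is to say that $\mu$ centralizes $A$.
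\end{proof}

\section{$E_8$ Below the Coxeter Number}

Consider the smallest class of braided fusion categories which contains every Weyl alcove category and every pseudo-unitary braided fusion category, and which is closed under Galois conjugation, reversal of the braiding, Deligne products, subcategories and condensation. Call its members \emph{standard}. The classes of the nondegenerate standard categories form a subgroup of the Witt group.

Let $\X=\Cat(E_8,q)$ with $q$ of order $29$, and write $\X_t$ for this category when $\zeta=e^{2\pi it/29}$.

\begin{thm}\label{th:main}
The category $\X$ is a completely anisotropic modular category with $44$ simple objects and no proper nontrivial subcategory. It is not Witt equivalent to any standard category. Indeed the classes of $\X_1,\dots,\X_{14}$ are linearly independent over $\Z$ modulo the subgroup of standard classes.
\end{thm}

The proof occupies the rest of the paper. In this section we find the simple objects.

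The affine Dynkin diagram of $E_8$ is the chain $0,8,7,6,5,4,3,1$, with node $2$ attached to node $4$. The marks $a_i$ along the chain are $1,2,3,4,5,6,4,2$, and $a_2=3$. Put $\alpha_0=-\theta$. Give $x\in P$ the coordinates $x_i=(x,\alpha_i)$ for $i\neq0$ and $x_0=29-(x,\theta)$, so that $\sum a_ix_i=29$. The affine Weyl group $\W\ltimes29P$ is generated by the reflections $s_i(x)=x-x_i\alpha_i$, and each orbit has one point with all $x_i\ge0$. As $\sum a_i=30$, some coordinate of this point vanishes. We say that $x$ is \emph{on wall $j$} if $x_j=0$ and all its other coordinates are positive.

For strictly dominant $y$ let $\Delta(y)$ be the Weyl module of highest weight $y-\rho$. Let $\chi(y)$ be its character, extended to all $y\in P$ by antisymmetry under $\W$. By the linkage principle \cite{APW}, the Weyl factors $\Delta(y)$ of an indecomposable tilting module all have $y$ in one affine orbit.

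\begin{lem}\label{lm:dim}
If the orbit of $y$ contains no point on a wall in this sense, then $\chi(y)$ has quantum dimension zero. Suppose $x$ is on wall $j$ and $w$ is in the affine Weyl group. Then $\chi(wx)$ has nonzero quantum dimension if $wx$ is strictly dominant, and $\chi(wx)+\chi(ws_ix)$ has quantum dimension zero if $(\alpha_i,\alpha_j)=0$.
\end{lem}

\begin{proof}
The quantum dimension is
\[
\lim_{v\to q}\ \prod_{\alpha>0}\frac{v^{(y,\alpha)}-v^{-(y,\alpha)}}{v^{(\rho,\alpha)}-v^{-(\rho,\alpha)}} .
\]
Exactly one factor of the denominator vanishes, that of $\theta$. In the first case at least two factors of the numerator vanish. For $y=wx$ exactly one does, and the limit is $K_x\sgn(\bar w)\,(wx,\bar w\alpha_j)$, where $\bar w$ is the linear part of $w$ and $K_x\ne0$ is independent of $w$. Both claims follow.
\end{proof}

Let $0=p_0,p_1,\dots,p_m=j$ be the path from $0$ to $j$ in the diagram, and put
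\[
w_j=s_{p_0}s_{p_1}\cdots s_{p_{m-1}} .
\]
Thus $w_0=1$, $w_2=w_3=u$ and $w_1=us_3$, where $u=s_0s_8s_7s_6s_5s_4$. Let $x$ be on wall $j$. For $b\ge1$ the coordinate of $w_jx$ at $p_b$ is $x_{p_{b-1}}$. At a node off the path and adjacent to $p_b$, the coordinate of $x$ is increased by $x_{p_b}+\dots+x_{p_{m-1}}$. The remaining coordinates off the path are unchanged. So $w_jx$ is strictly dominant, and we put
\[
T_x=\Delta(w_jx).
\]

The points on wall $j$ are the solutions of $\sum_{i\ne j}a_i(x_i-1)=a_j-1$. To list the highest weights of the $T_x$, define an additive \emph{degree} on $P$ by giving $\omega_8,\omega_7,\omega_6,\omega_5,\omega_4$ the degrees $1,2,3,4,5$ and $\omega_1,\omega_2,\omega_3$ the degrees $2,3,4$. Then walls $0,8,7,6,5,4$ give all dominant weights of degree $0,1,2,3,4,5$ respectively. Wall $2$ gives $\omega_3$ plus any dominant weight of degree $2$, wall $3$ gives $\omega_2$ plus any dominant weight of degree $3$, and wall $1$ gives $2\omega_2+\omega_8$.

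These $44$ weights appear in the following chart. The symbol $[288]$ stands for $\omega_2+2\omega_8$, and so on. The subscript is $c(\lambda)$ modulo $29$, computed from the inverse Cartan matrix.
\[
\begin{array}{c|l}
\text{wall}&\text{highest weights}\\ \hline
0&[\,]_0\\
8&[8]_1\\
7&[88]_4\ \ [7]_2\ \ [1]_{19}\\
6&[888]_9\ \ [78]_6\ \ [18]_{22}\ \ [6]_3\ \ [2]_{14}\\
5&[8888]_{16}\ \ [788]_{12}\ \ [188]_{27}\ \ [77]_{10}\ \ [17]_{25}\\
 &[11]_{13}\ \ [68]_8\ \ [28]_{18}\ \ [5]_4\ \ [3]_{11}\\
4&[88888]_{25}\ \ [7888]_{20}\ \ [1888]_5\ \ [778]_{17}\ \ [178]_2\\
 &[118]_{18}\ \ [688]_{15}\ \ [288]_{24}\ \ [58]_{10}\ \ [38]_{16}\\
 &[67]_{13}\ \ [27]_{22}\ \ [16]_{28}\ \ [12]_9\ \ [4]_5\\
2&[388]_{23}\ \ [37]_{21}\ \ [13]_8\\
3&[2888]_3\ \ [278]_0\ \ [128]_{15}\ \ [26]_{26}\ \ [22]_7\\
1&[228]_{14}
\end{array}
\]

The branch point of the diagram forces us to consider a few more Weyl modules. Call the pairs $(j,i)=(2,3),(3,2),(1,2)$ \emph{special}. The weights in the next lemma are strictly dominant, by the same calculation as for $w_jx$.

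\begin{lem}\label{lm:sum}
Let $x$ be on wall $j$. Then $T_x$ is simple, and hence tilting. If $(j,i)$ is special, the radical of $\Delta(w_js_ix)$ is $T_x$. If $j=2$, then $\Delta(us_3s_1x)$ is not simple.
\end{lem}

\begin{proof}
The Jantzen sum formula \cite{APW} says that the characters of the proper terms in the Jantzen filtration of $\Delta(y)$, the first of which is the radical, add up to $\sum_H\chi(s_Hy)$. Here $H$ runs over the hyperplanes $(\,\cdot\,,\alpha)=29n$ with $\alpha>0$ and $0<29n<(y,\alpha)$. In our cases $y=wx$, where $w$ is a word in distinct letters not including $s_j$. The hyperplanes are then those separating the fundamental domain from its image under $w$. So the sum is $\sum\chi(w'x)$, over the words $w'$ obtained from $w$ by deleting one letter.

Suppose $w=w_j$, or that the deleted letter belongs to $u$. The part of the word after the gap lies in $\W$ and commutes with the part $w''$ before it, so $\chi(w'x)=\pm\chi(w''x)$. This is zero, because $s_j\in\W$ commutes with $w''$ and fixes $x$. Thus $T_x$ is simple.

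For the special pairs $(2,3)$ and $(3,2)$ the only remaining term is $\chi(ux)$. For $(1,2)$ the remaining terms are $\chi(us_3x)$ and $\chi(us_2x)$, and the second vanishes since $s_1$ fixes $us_2x$. In each case the sum is the character of $T_x$. In the last case the sum is $\chi(us_3x)-\chi(ux)\neq0$.
\end{proof}

Let $V$ be the $248$-dimensional module $[8]$.

\begin{prop}\label{pr:simples}
The simple objects of $\X$ are the $44$ modules $T_x$. The category $\X$ is modular and is generated by $V$.
\end{prop}

\begin{proof}
Let $x$ be on wall $j$. We first show that in $\X$ the product $V\otimes T_x$ is a sum of modules $T_{x'}$. By the classical tensor product rule, its Weyl factors are some copies of $T_x$, and one copy of $\Delta(w_j(x+\alpha))$ for each root $\alpha$ for which this weight is strictly dominant. If $(\alpha,\alpha_j)\ge0$, then either all coordinates of $x+\alpha$ are nonnegative, or $\alpha=-\alpha_i$ with $x_i=1$, and then $x+\alpha=s_ix$. The other points $x+\alpha$ are the images of these under $s_j$. We decompose $V\otimes T_x$ according to affine orbits. By Lemma \ref{lm:dim} we need only look at the orbit of $x$ and at the orbits of points $x'=x+\alpha$ lying on a wall.

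Both cases use the following consequence of the braid relations. Let $w$ be the product of the reflections along a path starting at $0$.
\begin{itemize}
\item[($*$)] We have $ws_i=sw$ for a simple reflection $s\in\W$, unless $i$ is the last node of the path or a node off the path and adjacent to it. For the empty path the exception is $i=0$.
\end{itemize}

\emph{The orbit of a point $x'=x+\alpha$ on wall $i$.} The Weyl factors correspond to the strictly dominant members of the set $\{w_jx',w_js_jx'\}$. Let $w$ be $w_j$ or $w_js_j$. If $ws_i=sw$, then $s$ fixes $wx'$, which is not strictly dominant. If $i$ is the last node of the path of $w$ or prolongs that path, then $wx'=w_ix'$. Otherwise the path goes beyond node $4$ and $i$ begins the other branch, which means that $(j,i)$ is special.

So unless $(j,i)$ is special this component is $T_{x'}$ or zero. If $(j,i)$ is special it has the two Weyl factors $\Delta(w_jx')$ and $\Delta(w_js_jx')$. The second is not simple by Lemma \ref{lm:sum}, so it is not tilting, and the component is indecomposable. By Lemma \ref{lm:dim} it has dimension zero.

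\emph{The orbit of $x$.} Let $i$ be adjacent to $j$. The points $w_jx$, $w_js_ix$ and $w_js_js_ix$ form an orbit of $w_j\langle s_i,s_j\rangle w_j^{-1}$. This group contains whichever of $s_i,s_j$ is farther from node $0$. That reflection lies in $\W$ and moves the first point, so it carries it to one of the other two and fixes the remaining one. Hence neither of those two is strictly dominant.

If $i\neq j$ is not adjacent to $j$, then by ($*$) the point $y=w_js_ix$ is strictly dominant only if $(j,i)$ is special. So the Weyl factors of this component are copies of $T_x$ and at most one $\Delta(y)$. Let $L$ be the simple quotient of $\Delta(y)$. Since $\Ext^1(T_x,T_x)=0$, Lemma \ref{lm:sum} gives
\[
\Ext^1(T_x,\Delta(y))\subset\Ext^1(T_x,L)\cong\Hom(\operatorname{rad}\Delta(y),T_x)=\C .
\]
So the indecomposable summand containing $\Delta(y)$ has at most one further Weyl factor, and it has one because $\Delta(y)$ is not simple. By Lemma \ref{lm:dim} it has dimension zero. The other summands are copies of $T_x$.

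This proves the first claim. It also shows that if two weights $\lambda,\lambda'$ of the chart differ by a root, and their walls are not $2$ and $3$, then $\lambda'$ is a summand of $V\otimes\lambda$. Now
\[
\omega_8,\ \ \omega_7-\omega_8,\ \ \omega_6-\omega_7,\ \ \omega_5-\omega_6,\ \ \omega_4-\omega_5,\ \ \omega_1-\omega_8,\ \ \omega_2-\omega_1,\ \ \omega_3-\omega_2
\]
are roots. So every nonzero weight of the chart differs by a root from a weight of the chart of degree one less; for $[228]$ we use $[22]$. Therefore the subcategory generated by $V$ has exactly the $T_x$ as its simple objects.

The chart contains all eight fundamental weights, and every indecomposable tilting module is a summand of a tensor product of fundamental ones. So this subcategory is all of $\X$. Finally, the fundamental characters separate the $\W$-orbits in the maximal torus, so by (\ref{eq:hopf}) the $44$ characters $s_\mu$ are distinct.
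\end{proof}

\section{Closed Subsets, Algebras and Dimensions}

\begin{prop}\label{pr:X}
\hfill
\begin{alist}
\item $\X$ has no nontrivial invertible object and no proper nontrivial subcategory.
\item $\X$ is completely anisotropic.
\item No Galois conjugate of $\X$ is pseudo-unitary.
\item The $28$ braided categories $\X_t$ and $\X_t^\rev$ with $1\le t\le14$ are pairwise inequivalent.
\end{alist}
\end{prop}

\begin{proof}
All objects are self-dual and all twists are $29$th roots of unity. By the chart, the only simple object with trivial twist other than the unit is $\nu=[278]$. It is not invertible, because $V\otimes\nu$ contains both $[27]$ and $[288]$.

(a) The twist of a self-dual invertible object is a fourth root of unity, so the unit is the only invertible object. Let $\E$ be a subcategory. The symmetric category $\E\cap\E'$ has twists $\pm1$, so its simple objects are among $0$ and $\nu$. A symmetric fusion category with two simple objects is pointed, so $\E\cap\E'$ is trivial. Thus $\X=\E\boxtimes\E'$ and $V=V_1\boxtimes V_2$.

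Now $V\otimes V$ is the sum of $[\,]$, $[8]$, $[88]$, $[7]$ and $[1]$, so
\[
\dim\End(V_1\otimes V_1)\cdot\dim\End(V_2\otimes V_2)=5 .
\]
Hence one $V_i$ is invertible, and so trivial. As $V$ generates $\X$, one of $\E$ and $\E'$ is all of $\X$.

(b) A nontrivial \'etale algebra $A$ is the sum of the unit and copies of $\nu$, so both $0$ and $\nu$ are local. By (\ref{eq:hopf}), the automorphism $\zeta\mapsto\zeta^t$ multiplies $\lambda+\rho$ by $t$ modulo the affine Weyl group. It therefore multiplies
\[
\tfrac12(\lambda+\rho,\lambda+\rho)\equiv c(\lambda)+20\pmod{29}
\]
by $t^2$. For $\omega_7$ this number is $22\equiv4\cdot20$. So $\omega_7$ is Galois conjugate to an object with trivial twist, and is local by Lemma \ref{lm:galois}(a). The weight $\nu$ does not occur in $\omega_7\otimes\omega_7$, since $(\nu,\theta)=8$ and $(2\omega_7,\theta)=6$. By Lemma \ref{lm:galois}(c), $\omega_7$ centralizes $\nu$. This contradicts (a) and modularity.

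(c) The exponents of $E_8$ are $1,7,11,13,17,19,23,29$. Summing $\zeta^{-m}+\dots+\zeta^m$ over them and subtracting $8\sum_{a=0}^{28}\zeta^a=0$ gives
\[
\qdim V=2+\sum_{a\in\{1,6,7,10,11,12,13\}}(\zeta^a+\zeta^{-a}).
\]
By Parseval's identity, the squares of this expression at the $28$ primitive roots add up to $29\cdot18-16^2=266$. The values at $\zeta$ and $\zeta^{-1}$ are real and equal, so $(\qdim V)^2\le133$ in every Galois conjugate.

On the other hand, the point $x=\rho-\omega_4$ is on wall $4$, and $2x$ is the weighted Dynkin diagram of the subregular nilpotent orbit. Under the corresponding $\mathfrak{sl}_2$ the adjoint representation has summands of dimensions $3,11,15,19,23,27,29,35,39,47$ \cite{Dynkin}. At $\zeta=e^{2\pi i/29}$ a summand of dimension $n$ contributes $\sin(\pi n/29)/\sin(\pi/29)$ to the value on $V$ of the character of $T_x$. The term $29$ vanishes and the terms $n$ and $58-n$ cancel, leaving
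\[
\frac{\sin(3\pi/29)+\sin(15\pi/29)+\sin(27\pi/29)}{\sin(\pi/29)}>14 .
\]
Hence $(\FP V)^2>196>133$.

(d) With no nontrivial invertible objects the ribbon structure is unique, so the product of the twists of the simple objects is a braided invariant. The subscripts in the chart add up to $570\equiv19$. So the invariant is $e^{\pm2\pi i\,19t/29}$, and these $28$ numbers are distinct.
\end{proof}

\section{The Nonunitary Alcoves}

In this section $r\nmid\ell$, so that $\g$ has type $B$, $C$, $F_4$ or $G_2$, and the alcove is nonempty. Let $\Cat_Q(\g,q)$ be the subcategory given by the weights in the root lattice.

\begin{lem}\label{lm:modular}
The category $\Cat_Q(\g,q)$ is modular, and $\Cat(\g,q)$ is its product with a pointed category having at most two simple objects.
\end{lem}

\begin{proof}
Suppose $s_\lambda=s_\mu$. By (\ref{eq:hopf}), $\lambda+\rho-w(\mu+\rho)\in Q\cap\ell Q^*$ for some $w\in\W$, where $Q^*$ is the dual lattice. The index of $Q$ in $Q^*$ is a power of $r$, so $Q\cap\ell Q^*=\ell Q$. The shifted alcove lies in the interior of a fundamental domain for $\W\ltimes\ell Q$, so $\lambda=\mu$. The rest follows from (F1), since $|P/Q|\le2$.
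\end{proof}

\subsection{Types $B$ and $C$}

\begin{thm}\label{th:BC}
If $\g$ has type $B$ or $C$ and $\ell$ is odd, then $\Cat_Q(\g,q)$ is completely anisotropic.
\end{thm}

Write $\ell=2n+2k+1$, where $\g$ is $C_n$ or $B_k$. If $n$ or $k$ is zero the category is trivial, so assume both are positive. We write weights of $C_n$ as Young diagrams, using an orthonormal basis $\eps_1,\dots,\eps_n$; we keep this normalization also for $n=1$. The alcove of $C_n$ is the set $\Lambda$ of diagrams with at most $n$ rows and $\lambda_1+\lambda_2\le2k+1$. Make $\Lambda$ a graph by joining diagrams which differ by one box, and put $v=e^{\pi i/\ell}$. The next lemma is a case of the recognition theorem of Tuba and Wenzl \cite{TW}; we recall the argument.

\begin{lem}\label{lm:recognize}
Let $\B$ be a braided fusion category generated by a self-dual simple object $V$. Suppose its simple objects are labeled by distinct elements of $\Lambda$, with $\one=\emptyset$ and $V=(1)$, so that each $V\otimes\lambda$ is a multiplicity-free sum of neighbors of $\lambda$. Suppose the braiding acts on the summands $(2)$, $(1,1)$, $\emptyset$ of $V\otimes V$, where present, by $v$, $-v^{-1}$, $-v^{-2n-1}$. Then $\B$ is braided equivalent to $\Cat(C_n,v)$, by an equivalence preserving the labels.
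\end{lem}

\begin{proof}
The object $V$ is not invertible, since the last eigenvalue is not a fourth root of unity. The eigenvalues then give the Kauffman skein relations, and hence a braided functor from the Kauffman skein category to $\B$ \cite{TW}. Its kernel consists of negligible morphisms. By Wenzl's theorem \cite{Wenzl}, the space of morphisms from $a$ strands to $b$ strands modulo negligible ones has dimension the number of closed walks in $\Lambda$ of length $a+b$ based at $\emptyset$. By hypothesis $\dim\Hom(V^{\otimes a},V^{\otimes b})$ is at most this number. So $\B$ is the semisimple quotient of the skein category, and its fusion graph is all of $\Lambda$.

The same applies to $\Cat(C_n,v)$. The resulting automorphism of $\Lambda$ fixes the diagrams with at most two boxes. It is the identity, because a larger diagram is determined by the diagrams obtained from it by removing a box.
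\end{proof}

We apply the lemma three times. First, replacing $v$ by $-v$ in type $C_n$ changes the sign of all three eigenvalues, and this is undone by tensoring $V$ with the odd line in super vector spaces. So $\Cat_Q(C_n,-v)\simeq\Cat_Q(C_n,v)$.

Second, take type $B_k$ with $\zeta=-v^{-1}$, and tensor the vector representation with the sign representation of $\Z/2$. The simple objects are then labeled by the $O(2k+1)$ diagrams with at most $n$ columns, which are the transposes of the elements of $\Lambda$. The eigenvalues are $-\zeta^{-1}=v$, $\zeta=-v^{-1}$ and $\zeta^{-2k}=-v^{-2n-1}$. Passing to even tensor powers gives $\Cat_Q(B_k,q)\simeq\Cat_Q(C_n,v)$, which is the rank-level duality of Rowell \cite{Rowell}. By Galois conjugation it now suffices to prove Theorem \ref{th:BC} for $\Cat_Q(C_n,v)$.

Third, let $L$ be the simple affine vertex operator algebra of $\g=\mathfrak{sp}_{2n}$ at the admissible level
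\[
k-\tfrac12=-(n+1)+\ell/2 .
\]
Its ordinary modules form a semisimple category whose simple objects are the $L(\lambda)$ with $\lambda\in\Lambda$ \cite{Arakawa}. The top space of $L(\lambda)$ is the irreducible $\g$-module $V_\lambda$, in conformal weight $h_\lambda=c(\lambda)/\ell$. This is a vertex tensor category \cite{CHY}. It is rigid by the theorem of Etingof and Penneys \cite{EP} that a semisimple, weakly rigid braided category of moderate growth is rigid.

An intertwining operator among simple modules is determined by its restriction to the top spaces, so the fusion multiplicities are at most the classical ones. By skew-symmetry, the braiding on a summand $L(\lambda)$ of the square of $L(\eps_1)$ is $\pm e^{\pi i(h_\lambda-2h_{\eps_1})}$, with the classical sign. These are the eigenvalues in Lemma \ref{lm:recognize}, so the category is $\Cat(C_n,v)$. Consequently an \'etale algebra in $\Cat_Q(C_n,v)$, whose twist is trivial as $\ell$ is odd, is a vertex operator algebra extending $L$ \cite{HKL,CKM}.

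Theorem \ref{th:BC} follows from the next two lemmas.

\begin{lem}\label{lm:row}
A nontrivial \'etale algebra $A$ in $\Cat_Q(C_n,v)$ contains $j\eps_1$ for some even $j$ with $2\le j\le2k$.
\end{lem}

\begin{proof}
By (\ref{eq:hopf}), each character of the fusion ring is evaluation at an element of $Sp(2n)$ with eigenvalues $\zeta^{\pm y}$, $y\in Y$, for an $n$-element subset $Y$ of $\{1,\dots,n+k\}$. Let $\mu$ be the rectangle $(k^n)$, tensored with the invertible object from Lemma \ref{lm:modular} if that is needed to bring it into the root lattice. Its subset is $\{k+1,\dots,k+n\}$.

Put $\eta=\zeta^{n+k}$, so that $\eta^2=\zeta^{-1}$. The eigenvalues for $\mu$ are $\eta^{\pm1},\eta^{\pm3},\dots,\eta^{\pm(2n-1)}$. Under the Galois automorphism $\eta\mapsto-v$ the character $s_\mu$ becomes, on the root lattice, the principal specialization
\begin{equation}\label{eq:FP}
\lambda\longmapsto\prod_{\alpha>0}\frac{\sin(\pi\langle\lambda+\rho,\alpha^\vee\rangle/\ell)}{\sin(\pi\langle\rho,\alpha^\vee\rangle/\ell)} .
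\end{equation}
This is positive on the alcove, so it is $\FP$. Thus $\mu$ is local.

To compute $\mu\otimes\mu$, fix $Y$ and let $\chi_j$ be the value of the character of $j\eps_1$ at $Y$. Then
\[
H(z)=\sum_{j\ge0}\chi_jz^j=\prod_{y\in Y}(1-z\zeta^y)^{-1}(1-z\zeta^{-y})^{-1}.
\]
By the Weyl character formula the value of $\mu$ at $Y$ is
\[
\pm\frac{\det\big(\eta^{(2i-1)y}-\eta^{-(2i-1)y}\big)}{\det\big(\eta^{2iy}-\eta^{-2iy}\big)}=\pm\prod_{y\in Y}(\eta^y+\eta^{-y})^{-1},
\]
where $1\le i\le n$ and $y\in Y$. Its square is $H(-1)$. Now $G(z)=(1-z^\ell)H(z)$ is a polynomial of degree $2k+1<\ell$, so $G(z)=\sum_{j=0}^{2k+1}\chi_jz^j$. It satisfies $G(1)=0$ and $G(-1)=2H(-1)$. Hence $H(-1)=\chi_0+\chi_2+\dots+\chi_{2k}$ for every $Y$, that is,
\[
\mu\otimes\mu=0\oplus2\eps_1\oplus4\eps_1\oplus\dots\oplus2k\eps_1 .
\]

If the lemma were false, then by Lemma \ref{lm:galois}(c) all these summands would centralize $A$. For a simple summand of $A$ the numbers $\chi_0,\chi_2,\dots,\chi_{2k}$ would then be the same as for the unit. But $z^{2k+1}G(1/z)=-G(z)$, so these numbers determine $G$, and hence $Y$. By modularity $A$ would be trivial.
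\end{proof}

\begin{lem}\label{lm:norow}
No \'etale algebra $A$ in $\Cat_Q(C_n,v)$ contains $j\eps_1$ with $2\le j\le2k$.
\end{lem}

\begin{proof}
Regard $A$ as a vertex operator algebra. It is the sum of $L$ and finitely many modules $L(\lambda)$, with $0\ne\lambda\in Q$ and $h_\lambda$ a positive integer. Let $e,f$ be root vectors for $\pm\theta=\pm2\eps_1$ with $[e,f]=\theta^\vee$. Let $C_2(A)$ be the span of all $a_{(-m)}b$ with $m\ge2$. Then $R=A/C_2(A)$ is a commutative algebra under $a_{(-1)}b$, on which $Sp(2n)\times\C^*$ acts, the second factor by conformal weight. As a module over $\operatorname{Sym}\g$ it is generated by the top spaces of the summands of $A$. So we have a finite equivariant map
\[
\operatorname{Spec}R\longrightarrow\g^* .
\]

We claim that $R$ is infinite-dimensional; compare \cite{DM}. Otherwise, by \cite{GN}, $A$ is spanned by vectors $a^1_{(-m_1)}\cdots a^t_{(-m_t)}\one$ with $m_1>\dots>m_t>0$, where the $a^i$ come from a finite set of homogeneous weight vectors. Such a vector has conformal weight at least $t(t-1)/2$, and $\theta^\vee$-eigenvalue at most a constant times $t$. But $e(-1)^N\one$ has conformal weight $N$ and eigenvalue $2N$, and it is nonzero for every $N$, because
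\[
f(1)^Ne(-1)^N\one=N!\prod_{i=0}^{N-1}\big(k-\tfrac12-i\big)\,\one .
\]
This proves the claim.

The image of $\operatorname{Spec}R$ is thus a nonzero closed invariant cone in $\g^*$. By the Borel fixed point theorem it contains the functional $\xi$ which is $1$ on $e$ and zero on the other weight spaces of $\g$. Let $\psi\colon R\to\C$ be a point over $\xi$. Since the fiber is finite, $\psi$ is fixed by every connected subgroup which fixes $\xi$. Three such subgroups are the negative maximal unipotent subgroup, the subtorus $\ker\eps_1$, and the one-parameter group generated by $2L_0-\theta^\vee$.

Suppose $\psi$ is nonzero on the top space $V_\lambda$ of a summand of $A$. Invariance under the first subgroup makes it a multiple of the coefficient of the highest weight vector. The second then gives $\lambda=b\eps_1$, and the third gives $2h_\lambda=b$. But
\begin{equation}\label{eq:weight}
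b-2h_{b\eps_1}=b(2k+1-b)/\ell ,
\end{equation}
and $b$ is even, so $b=0$. Therefore $\psi$ vanishes on every summand of $A$ other than $L$.

Now suppose $A$ contains $L(j\eps_1)$, and put $h=h_{j\eps_1}$. Since the pairing on $A$ is nondegenerate, there are highest weight vectors $a,a'$ in the top spaces of two copies of this module, possibly the same, with $(f^ja)_{(2h-1)}a'$ a nonzero multiple of $\one$. Consider
\[
y=a_{(2h-1-j)}a' .
\]
It has conformal weight $j$ and $\g$-weight $j\theta$, so its component in $L$ is $\kappa\,e(-1)^j\one$ for a scalar $\kappa$. The commutator formula gives $f(1)^jy=(f^ja)_{(2h-1)}a'$, so $\kappa\ne0$. Hence $\psi(y)=\kappa\ne0$.

However, (\ref{eq:weight}) shows that the integer $j-2h$ is positive. So $y\in C_2(A)$ and $\psi(y)=0$, a contradiction.
\end{proof}

\subsection{Types $F_4$ and $G_2$}

\begin{prop}\label{pr:FG}
If $\g$ is $F_4$ or $G_2$, $r\nmid\ell$ and $29\mid\ell$, then $\Cat(\g,q)$ is completely anisotropic.
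\end{prop}

\begin{proof}
Here $P=Q$. Let $V$ have highest weight $\beta$, and let $\mu$ be $\omega_3+\omega_4$ for $F_4$ and $2\omega_1$ for $G_2$. Classically $V\subset V\otimes V$, $\mu\subset V\otimes\mu$, and each fundamental representation occurs in $V^{\otimes 3}$. As $\ell\geq29$ these products are not truncated. So $V$ generates the category, and so does $\mu$. Also the category has no nontrivial grading, and being modular it has no nontrivial invertible object.

Let $A$ be a nontrivial \'etale algebra. Its twist defines a $\Z/2$-grading whose even part is \'etale. If the even part were the unit, the odd part would be invertible. So we may replace $A$ by its even part and assume its twist is trivial.

We have $(\mu+\rho,\alpha_i)=r$ for every $i$. So $s_\mu$ is Galois conjugate to (\ref{eq:FP}), which again is $\FP$, and $\mu$ is local. Since $\mu$ generates the category, it does not centralize $A$. By Lemma \ref{lm:galois}(c), $A$ contains a weight $\lambda\ne0$ which occurs in $\mu\otimes\mu$. Then $\ell\mid c(\lambda)$ and $0<c(\lambda)\le c(2\mu)$.

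\begin{itemize}
\item For $G_2$ we have $c(2\mu)=36$, and the values of $c$ in this range are $6,12,14,21,24,30,32,36$. None is divisible by $29$.

\item For $F_4$ we have $c(2\mu)=92$. The values of $c$ in this range are
\begin{gather*}
12,18,24,26,32,36,39,40,42,46,48,52,54,56,60,63,\\
66,68,70,72,74,75,78,80,82,84,86,87,88,90,91,92.
\end{gather*}
The only multiple of $29$ is $87$, taken only at $\lambda=\omega_2+\omega_3+\omega_4$. So $\ell$ is $29$ or $87$. The numbers $\langle\lambda+\rho,\alpha^\vee\rangle$ are
\[
1,2,2,2,3,4,4,5,6,6,7,7,8,8,9,10,10,11,12,13,14,16,18,20,
\]
and the numbers $\langle\rho,\alpha^\vee\rangle$ of odd multiplicity are $2,3,4,5,8,9,10,11$. So when $e^{\pi i/\ell}$ is replaced by $e^{\pi it/\ell}$, the sign of (\ref{eq:FP}) is that of
\[
\prod_{a\in\{1,4,8,10,12,13,14,16,18,20\}}\sin(\pi ta/\ell).
\]
For $\ell=87$ and $t=7$ the negative factors are $a=13,14,16,18,20$. For $\ell=29$ and $t=11$ they are $a=4,8,10,14,16,20$ with $16$ omitted, since $11\cdot16\equiv2\pmod{58}$. In both cases there are five, contradicting Lemma \ref{lm:galois}(b). \qedhere
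\end{itemize}
\end{proof}

\section{Proof of the Theorem}

Call a braided category \emph{exceptional} if it is equivalent to a Galois conjugate of $\X$ or of $\X^\rev$. Call a nondegenerate braided fusion category \emph{clean} if none of its condensations, including itself, has an exceptional subcategory. Cleanness is preserved by condensation, reversal and Galois conjugation. By (F2) and Proposition \ref{pr:X}(c), nondegenerate pseudo-unitary categories are clean.

\begin{lem}\label{lm:goursat}
If $\Y$ is an exceptional subcategory of $\B$, then every subcategory of $\B$ either contains $\Y$ or centralizes it.
\end{lem}

\begin{proof}
By (F1), $\B=\Y\boxtimes\Y'$. A subcategory not contained in $\Y'$ contains a simple object $y\boxtimes z$ with $y$ nontrivial, and hence contains $y\otimes y^*$. By Proposition \ref{pr:X}(a) this generates $\Y$.
\end{proof}

\begin{lem}\label{lm:product}
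If $\Cat$ and $\D$ are clean then so is $\Cat\boxtimes\D$.
\end{lem}

\begin{proof}
By (F3) it suffices to consider $\B=(\Cat\boxtimes\D)^0_A$, where $A=\bigoplus_e e\boxtimes\phi(e)^*$ is given by a subcategory $\E\subset\Cat$. By (F1) and (F2),
\[
\FP\B=\FP\E'\cdot\FP\phi(\E)' .
\]
The category $\E'\boxtimes\phi(\E)'$ centralizes $A$, so the free module functor $F$ is a braided functor from it to $\B$. It is fully faithful on each factor, since $A$ meets each of $\Cat$ and $\D$ only in the unit.

Let $\B_1$ be the subcategory generated by the image of $F$. The right adjoint of $F$ sends the unit to the part of $A$ indexed by $\E\cap\E'$. So by \cite[Lemma 6.2.4]{EGNO}, $\FP\B_1=\FP\B/\FP(\E\cap\E')$. The centralizer $\B_1'$ contains $F(\E\cap\E')$ and by (F1) has the same dimension. Hence $\B_1'$ is symmetric.

Suppose $\Y\subset\B$ is exceptional. Neither $F(\E')$ nor $F(\phi(\E)')$ contains $\Y$, since $\Cat$ and $\D$ are clean. By Lemma \ref{lm:goursat} both centralize it. So $\Y\subset\B_1'$, which is impossible as $\Y$ is modular.
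\end{proof}

\begin{lem}\label{lm:clean}
If $r\nmid\ell$ then $\Cat=\Cat_Q(\g,q)$ is clean.
\end{lem}

\begin{proof}
The $\ell$th power of the double braiding is the identity in $\Cat$, and hence in its condensations. In $\X$ the double braiding on $V\otimes V$ has order $29$. So we may assume $29\mid\ell$. Then $\Cat$ is completely anisotropic by Theorem \ref{th:BC} and Proposition \ref{pr:FG}, and we need only exclude $\Cat=\Y\boxtimes\Y'$ with $\Y$ exceptional.

The category $\Cat$ is generated by a self-dual simple object $U=U_1\boxtimes U_2$ with $\dim\End(U\otimes U)$ at most $3$ in types $B$ and $C$, equal to $5$ for $F_4$, and equal to $4$ for $G_2$. This number is the product of the corresponding numbers for $U_1$ and $U_2$, and $U_1$ generates $\Y$, so it is not invertible. The factorization $4=2\cdot2$ cannot occur for $G_2$: since $U\subset U\otimes U$ it would give $U_1\otimes U_1=\one\oplus U_1$. So $U_2$ is invertible, and $\Cat$ has $44$ or $88$ simple objects.

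In types $B$ and $C$ the number of simple objects is $\binom{n+k}{n}$, where $n+k=(\ell-1)/2\equiv14\pmod{29}$. This is $1$, or $n+k$, or at least $\binom{14}{2}=91$, and so is neither $44$ nor $88$. For $F_4$ the number is $231$ at $\ell=29$ and increases with $\ell$. For $G_2$ it is $56$ at $\ell=29$ and exceeds $88$ for $\ell\ge58$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The first sentence is contained in Propositions \ref{pr:simples} and \ref{pr:X}.

We claim that every standard category is a subcategory of a clean one. This property is preserved by Galois conjugation, reversal, subcategories and condensation, and by Lemma \ref{lm:product} it is preserved by products. It holds for a pseudo-unitary braided category, which embeds in its Drinfeld center. It remains to check it for the Weyl alcove categories.

If $r\nmid\ell$ it follows from Lemmas \ref{lm:modular} and \ref{lm:clean}. If $r\mid\ell$ we may assume, after Galois conjugation, that $q=\pm e^{\pi i/\ell}$. The quantum dimension of $\lambda$ is then $(\pm1)^{(\lambda,2\rho)}$ times a positive number. This sign depends only on the class of $\lambda$ in $P/Q$, so $|\qdim|$ is a character of the fusion ring and the category is pseudo-unitary. The claim is proved.

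A nontrivial integer combination of the classes of $\X_1,\dots,\X_{14}$ is represented by a nonempty product $\Y$ of categories $\X_t$ and $\X_t^\rev$, in which no factor occurs together with its reverse. We show by induction on the number of factors that $\Y$ is completely anisotropic. By (F3) and Proposition \ref{pr:X}(a,b), a nontrivial \'etale algebra would embed the reverse of the last factor in the product of the others. By Lemma \ref{lm:goursat} the image would contain one of those factors, and so would equal it. This contradicts Proposition \ref{pr:X}(d).

Suppose $\Y$ were Witt equivalent to a nondegenerate standard category. By (F2) it would be a condensation of that category, hence standard, hence a subcategory of a clean category. But $\Y$ has an exceptional subcategory.
\end{proof}

\end{document}
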